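# Straggler-Optimal Sparse Matrix Computations with Logarithmic Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coding protects a distributed matrix product against slow workers (stragglers), but it makes sparse inputs denser. In the known schemes with the optimal recovery threshold, the overhead grows with the number of stragglers until a constant fraction of the encoded entries are nonzero. We show that this loss is avoidable, and we determine the true cost. For inputs of density $\eta$, we construct matrix-vector and matrix-matrix schemes with exactly the optimal threshold and overhead $O(\log(1/\eta))$, for any number of stragglers. In large systems with straggler fraction $\sigma$, the optimal overhead for both problems is
$$(1+o(1))\,\frac{(1-\sigma)\ln(1/\eta)}{\ln(1/\sigma)}\qquad(\eta\to0).$$
For matrix-vector multiplication with tall matrices, we determine the optimal multiplication count of linear schemes within a factor $e/(e-1)$ for every system size. Over finite fields, the lower bound extends to the storage of nonlinear schemes with optimal download.

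## I. Introduction

A matrix product that is split among many workers finishes only when the slowest worker does. Coded computation removes this dependence through redundancy. If each of $n$ workers stores the equivalent of a $1/k$ fraction of the columns of $\mathbf A$, a maximum distance separable (MDS) code lets a central node recover $\mathbf A^T\mathbf x$ from any $k$ workers [3]. For $\mathbf A^T\mathbf B$, with storage fractions $1/k_A$ and $1/k_B$, the optimal recovery threshold is $k=k_Ak_B$ [4].

This redundancy is expensive for sparse inputs. For example, take $n=100$ workers, $s=10$ stragglers and a matrix with $1\%$ nonzero entries. A dense code produces encoded matrices with about $60\%$ nonzero entries. Das, Ramamoorthy, Love and Brinton [1] addressed this by lowering the *weight*, the number of submatrices in each linear combination. In [2] they reached weight $\lceil k(s+1)/n\rceil$ and showed that it is the minimum. In the example this weight is $10$, and each worker performs $9.56$ times the uncoded work. If the system grows with a fixed fraction of stragglers, even minimum-weight encodings become completely dense.

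Our starting point is that weight overstates the cost of long combinations. A combination can be at most completely dense, so a fraction $\eta$ of the encoded columns may involve *all* the input at the price of one uncoded share. These few columns can recover the rare submatrices whose sparse copies have all been lost. In the example, the optimal overhead for tall matrices turns out to lie between $2.37$ and $2.71$.

Section II gives the model, earlier work and our contributions. Sections III and IV present the matrix-vector and matrix-matrix schemes. Section V proves the matching lower bounds, and Section VI concludes.

## II. Problem Formulation, Background and Summary of Contributions

### A. Problem Formulation

The inputs are $\mathbf A\in\mathbb R^{t\times r}$ and either $\mathbf x\in\mathbb R^t$ or $\mathbf B\in\mathbb R^{t\times w}$. All matrix entries are independent. Each is nonzero with probability $\eta\le1/8$, and nonzero values have an absolutely continuous distribution.

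We partition $\mathbf A$ into $k_A\ell_A$ equal block-columns $\mathbf A_j$, called *blocks*. Worker $i$ has an encoding matrix $G_i\in\mathbb R^{\ell_A\times k_A\ell_A}$, and it stores $\sum_jg_j\mathbf A_j$ for each row $g$ of $G_i$. Matrix $\mathbf B$ is encoded in the same way by $H_i\in\mathbb R^{\ell_B\times k_B\ell_B}$. Each worker returns the product of its encoded inputs. We assume that the matrix dimensions allow these partitions.

Let $k=k_A$ in the matrix-vector case and $k=k_Ak_B$ in the matrix-matrix case. Put $s=n-k\ge1$ and $\sigma=s/n$. A scheme is *straggler-optimal* if, for every set $S$ of $k$ workers, the square *decoding matrix* is invertible. This matrix stacks the $G_i$, or the $G_i\otimes H_i$, over $i\in S$.

**Definition 1.** The *effective weight* of worker $i$ for $\mathbf A$ is the expected density of its encoded matrix divided by $\eta$:
$$\omega_{A,i}=\frac1{\eta\ell_A}\sum_{g}\big(1-(1-\eta)^{|g|}\big)\le\frac1{\ell_A}\sum_g\min\{|g|,1/\eta\}.\tag{1}$$
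Here $g$ runs over the rows of $G_i$, and $|g|$ is the size of its support. Define $\omega_{B,i}$ likewise. Set $\omega_i=\omega_{A,i}$ in the matrix-vector case and $\omega_i=\omega_{A,i}\omega_{B,i}$ in the matrix-matrix case. The effective weight $\omega$ of the scheme is the average of the $\omega_i$.

With standard sparse multiplication, $\omega_i$ is the ratio of the worker's expected work to a $1/k$ share of the uncoded job. A worker might use a better algorithm. We therefore also define the *load* of a matrix-vector scheme as the expected number of scalar multiplications per worker, divided by $\eta rt/k$.

The probability that $d$ given workers all miss a uniformly random $k$-set is $P(d)=\binom sd/\binom nd$. Put
$$p_h=\binom sh\Big/\binom{n-1}h,\qquad\text{so that}\qquad P(h)-P(h+1)=\frac kn\,p_h.\tag{2}$$
The sequence $p_h$ is nonincreasing, so the piecewise linear extension of $P$ is convex. Our results are stated in terms of
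$$\Omega=\frac kn\sum_{h=0}^s\min\Big\{1,\frac{p_h}\eta\Big\},\qquad\Gamma=\frac{(1-\sigma)\ln(1/\eta)}{\ln(1/\sigma)}\le\ln\frac1\eta .$$
By (2), $\Omega=\min_d\{kd/n+P(d)/\eta\}$. Since $P(d)\le\sigma^d$, we have $\Omega\le\Gamma+2$.

### B. Background and Literature Review

**Minimum-weight encodings.** Every block must occur at $s+1$ workers, which forces an average weight of at least $k(s+1)/n$. Wang, Liu, Shroff and Yang [5] obtained weight-optimal matrix-vector codes, and [1], [2] also treat the matrix-matrix case. The schemes of [6], [7] use finer partitions and mix uncoded blocks with densely coded ones. Our schemes obey the same weight bound, but concentrate almost all of the weight in a few rows.

**Sparse random codes.** Logarithmic weights suffice if decoding may fail for some straggler sets, or may use more than the minimum number of results [5], [8]–[11]. The idea of cleaning up after a sparse code with a little dense redundancy comes from Raptor codes [12]. Related logarithmic bounds for generator matrices appear in [12], [13]. The new points here are exact recovery from *every* $k$-set, including for the tensor products $G_i\otimes H_i$, and matching lower bounds.

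*Table I. Matrix-vector schemes as $n\to\infty$ with $\sigma$ and $\eta$ fixed.*

| Straggler-optimal scheme | Effective weight |
|---|---|
| Dense MDS codes [4] | $1/\eta$ |
| Low-weight codes [1], [2] | $1/\eta$ |
| Uncoded and dense blocks [7] | $1-\sigma+\sigma/\eta$ |
| **Proposed scheme** | $\Gamma+O(\ln(2+\Gamma))$ |
| **Lower bound** | $\Gamma-2$ |

We use two standard facts.

**(F1)** We specify only the supports of the encoding matrices and draw their entries independently from a continuous distribution. If some choice of entries on these supports makes a decoding matrix invertible, then its determinant is a nonzero polynomial. The random choice therefore makes it invertible almost surely.

**(F2)** (Matroid partition [14].) Suppose that matroid rank functions $f_i$ on a finite set $E$ satisfy $\sum_if_i(J)\ge b|J|$ for all $J\subseteq E$. Then there are independent sets $I_i$ that cover every element exactly $b$ times. The case of an integer $b>1$ follows from $b=1$ by taking parallel copies.

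### C. Summary of Contributions

- We give an explicit straggler-optimal matrix-vector scheme whose load tends to $\Omega$ as $t\to\infty$ (Theorem 1). Every linear scheme has load at least $\max\{(1-1/e)\Omega,\ \Omega-2\}$ (Theorem 5).
- We construct encoded matrices that are themselves sparse, using polynomially many blocks. The effective weight is $\Gamma+O(\ln(2+\Gamma))$ for matrix-vector products and $O(\ln(1/\eta))$ for matrix-matrix products (Theorems 2 and 3).
- In large systems, the optimal effective weight is $(1+o(1))\Gamma$ for both problems (Theorems 4 and 7, Corollary 1).
- Over finite fields, nonlinear matrix-vector schemes with optimal download satisfy the same lower bound on storage (Theorem 6).

## III. Proposed Approach for Matrix-vector Multiplication

**Definition 2.** A *$b$-fold matching* for a set $S$ of workers assigns each of their rows to a block in its support, so that every block receives exactly $b$ rows, all from different workers.

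A $1$-fold matching lets us specialize the decoding matrix to a permutation matrix. By (F1), a matrix-vector scheme is straggler-optimal if every $k$-set has such a matching.

### A. An Explicit Scheme

> **Algorithm 1.** *Input:* an integer $d$ with $1\le d\le s+1$.
> 1. Put $\ell=\binom nd$ and $\ell_0=\binom sd$. Split $\mathbf A$ into $k\ell$ blocks.
> 2. Label the blocks by the $d$-subsets of workers, using each label $k$ times. The workers in a label *host* that block.
> 3. Give each worker $\ell_0$ rows of full support, and $\ell-\ell_0$ rows supported on all the blocks it hosts.
> 4. Each worker multiplies its $\ell_0$ dense combinations by $\mathbf x$. For its other rows, it first computes $\mathbf A_j^T\mathbf x$ for the hosted blocks and then combines the results.

**Theorem 1.** Algorithm 1 is straggler-optimal. For the best $d$, its load is at most $\Omega+k\ell/(\eta t)$.

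*Proof.* Fix a $k$-set $S$. Exactly $k\ell_0$ blocks have no host in $S$. Match them to the $k\ell_0$ dense rows.

Divide each remaining block equally among its hosts in $S$. By symmetry, each worker in $S$ receives total mass $\ell-\ell_0$, which we spread equally over its remaining rows. This is a fractional perfect matching in a bipartite graph, so a perfect matching exists.

A worker spends $\eta rtd/n$ multiplications in expectation on hosted blocks. It spends at most $P(d)rt/k$ on dense combinations and at most $\ell r$ on combining results. Dividing by $\eta rt/k$ and minimizing over $d$ gives the bound. ∎

**Example 1.** For $n=100$, $s=10$ and $\eta=0.01$, the best choice is $d=2$. It gives $\Omega=1.8+10/11<2.71$. The lower bound of Theorem 5 exceeds $2.37$.

### B. Sparse Encoded Submatrices

Algorithm 1 needs tall matrices and a two-step evaluation. The next construction makes the encoded matrices themselves sparse. We describe it with worker classes, which will be needed in Section IV.

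> **Algorithm 2.** *Input:* a storage fraction $1/\kappa$ with $\kappa\le n$, a partition of the workers into $m$ classes, and an integer $D$.
> 1. Put $\ell=\lceil(n+5)^2/\eta\rceil$ and use $\Delta=\kappa\ell$ blocks.
> 2. If $\kappa<12$ or $D>m$, let each worker's row supports partition the blocks into $\ell$ sets of size $\kappa$, and stop.
> 3. Otherwise, give each worker $\lceil\eta\ell\rceil$ dense rows and $\ell_1=\ell-\lceil\eta\ell\rceil$ sparse rows, initially empty.
> 4. Each block chooses $D$ distinct classes, and one sparse row index for each chosen class. Add the block to that row at every worker of the class.
> 5. Each worker chooses $\ell_1$ disjoint sets of $12$ blocks and adds one set to each sparse row.
>
> All choices are uniform and independent.

**Lemma 1.** Let $b$ be a positive integer, and let $0<\rho\le1$ satisfy $\rho m\ge3b\kappa/4$. Suppose that for some $0<\lambda\le1/4$,
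$$\rho D\ge6b+13,\qquad(1-\rho+3\rho\lambda)^D\le\eta\lambda^{b+1}/6.\tag{3}$$
Then, with probability at least $1/2$, both of the following hold.

(a) Every worker has effective weight at most $\kappa D/m+15$.

(b) Every set of $b\kappa$ workers that meets at least $\rho m$ classes has a $b$-fold matching.

The proof is in the Appendix.

**Theorem 2.** For all $n$, $k$ and $\eta$, there is a straggler-optimal matrix-vector scheme with $\ell_A=O(n^2/\eta)$ in which every worker has
$$\omega_i\le\Gamma+O(\ln(2+\Gamma)).$$
The implied constants are absolute.

*Proof.* Use singleton classes, with $\kappa=k$, $b=1$ and $\rho=k/n$. Put $y=\rho D$ and $\lambda=\sigma/(4y)$. Then $(1-\rho+3\rho\lambda)^D\le e^{3/4}\sigma^D$. Hence (3) holds if $y\ge19$ and $204y^2\sigma^{D-2}\le\eta$.

Since $\rho\le\ln(1/\sigma)$, the last inequality follows from $y\ge\Gamma+2+\ln(204y^2)$. The least suitable $D$ has $y\le\Gamma+O(\ln(2+\Gamma))$. Lemma 1 gives $\omega_i\le y+15$ and a $1$-fold matching for every $k$-set. ∎

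**Remark 1.** Theorems 1 and 2 also hold in expectation for any fixed matrix of density $\eta$ whose columns are randomly permuted. The upper bound in (1) remains valid by the union bound.

## IV. Proposed Approach for Matrix-matrix Multiplication

The $\ell_A\ell_B$ products at a worker share their coefficients, so matching products to unknowns is not enough. We instead specialize the two encodings one after the other.

### A. Arbitrary Systems

**Theorem 3.** For all $n$, $k_A$, $k_B$ and $\eta$, there is a straggler-optimal matrix-matrix scheme with $\ell_A,\ell_B=O(n^2/\eta)$ in which every worker has $\omega_i=O(\ln(1/\eta))$. The implied constants are absolute.

*Proof.* Encode $\mathbf B$ so that any $k_B$ of the $H_i$ stack to an invertible matrix. By using either Theorem 2 or a dense code with $\ell_B=1$, we can ensure that
$$\omega_{B,i}\le\min\{k_B,\ C\ln(1/\eta)\}$$
for an absolute constant $C$.

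Encode $\mathbf A$ by Algorithm 2 with singleton classes and $\kappa=k_A$. Take $b=k_B$, $\rho=k/n$ and $\lambda=1/4$. The least $D$ with $\rho D\ge4\ln(1/\eta)+6k_B+13$ satisfies (3). Lemma 1 gives
$$\omega_{A,i}\le\frac{4\ln(1/\eta)}{k_B}+35,$$
so $\omega_i\le(4+35C)\ln(1/\eta)$.

Every $k$-set has a $k_B$-fold matching for $\mathbf A$. Set the matched entries of the $G_i$ to $1$ and the others to $0$. After a row permutation, the decoding matrix is block diagonal, with one diagonal block for each block of $\mathbf A$. Each diagonal block stacks the $H_i$ of $k_B$ different workers and is therefore invertible. Now apply (F1). ∎

### B. The Optimal Constant in Large Systems

A *large system limit* means that $n\to\infty$ and $s/n\to\sigma\in(0,1)$, with $\eta$ fixed. In the matrix-matrix case we also require $k_A,k_B\to\infty$. By symmetry, assume $k_A\le k_B$. Put
$$\epsilon=\frac1{\lceil1/\eta\rceil},\qquad b=\Big\lceil\sqrt{\ln(1/\eta)}\Big\rceil,\qquad M=bk_B.$$

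> **Algorithm 3.**
> 1. Partition the workers into $m=\big\lceil n/\lfloor k_A/b\rfloor\big\rceil$ classes of size at most $\lfloor k_A/b\rfloor$.
> 2. Write $\ell=\ell_A$. Group the blocks of $\mathbf A$ into $N=k_A\ell/b$ *bundles* of $b$ blocks.
> 3. Consider the distribution on sets of workers in which the classes are independent, each class contributes at most one worker, and each worker occurs with probability $(1-\epsilon)b/k_A$. Choose $\ell$ sufficiently divisible, and assign *host* sets to the bundles with exactly these frequencies. Each worker then hosts $(1-\epsilon)\ell$ bundles.
> 4. Give each worker $\epsilon\ell$ dense rows, and one sparse row for each hosted bundle. This row contains the bundle and one extra block. The extra block lies in a *target* bundle, chosen independently and uniformly among the bundles that the worker does not host.
> 5. Encode $\mathbf B$ by Algorithm 2 with $\kappa=k_B$ and the same classes.

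Note that $M/m\to1-\sigma$. Let $M'=\lceil(1-2\epsilon)M\rceil$.

**Claim 1.** For all sufficiently large systems, the targets can be chosen so that the following holds for every $k$-set $S$. Each row of the matrices $G_i$, $i\in S$, can be assigned to a bundle in such a way that:

- every bundle receives $M$ rows, from different workers in at least $M'$ classes;
- all but at most one of these rows contain the whole bundle, and the exceptional row contains one of its blocks.

*Proof.* Put $\phi=\exp(-2\epsilon^2M^2/m)$. Both $m^4\phi$ and $k_A\phi$ tend to $0$.

We first choose the targets. A set of $u\le\phi N$ bundles has at most $mu$ host rows. As their targets are revealed, each repeats an earlier one with probability at most $2mu/N$. The probability that some such set has at least $2u$ repetitions is at most
$$\sum_{1\le u\le\phi N}\binom Nu\binom{mu}{2u}\Big(\frac{2mu}N\Big)^{2u}\le\sum_{u\ge1}(e^3m^4\phi)^u<1.$$
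Fix targets for which this does not happen.

Now fix $S$, and let $X_\beta$ be the number of hosts of bundle $\beta$ in $S$. For a uniformly random bundle, this is a sum of $m$ independent Bernoulli variables with mean $(1-\epsilon)M$. Call $\beta$ *full* if $X_\beta\ge M$, and *thin* if $X_\beta<M'$. By Hoeffding's inequality, there are at most $\phi N$ bundles of each kind.

*Step 1: relieve the full bundles.* For any set of full bundles, their host rows in $S$ have at least $\sum(X_\beta-2)\ge\sum(X_\beta-M+1)$ distinct targets. By Hall's theorem, we can send $X_\beta-M+1$ rows of each full bundle to their targets, with all these targets distinct.

Assign every other sparse row to the bundle it hosts. Each bundle now has at most $M-1$ host rows and at most one exceptional row, all from different workers. Every bundle that is not thin has rows from at least $M'$ classes, since $M'\le M-1$.

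*Step 2: supply the thin bundles.* The set $S$ meets at least $k/\lfloor k_A/b\rfloor\ge M$ classes. Give each thin bundle dense rows from unrepresented classes until $M'$ classes occur. It then has at most $M'+1\le M$ rows. Each worker spends at most $\phi N\le\epsilon\ell/2$ dense rows in this step.

*Step 3: fill all bundles.* Let $e_i\ge\epsilon\ell/2$ be the number of unused dense rows of worker $i$. Let $U_i$ be the set of $\ell-e_i$ bundles that it already serves. Since $k\ell=MN$, the unused rows equal the vacancies in number.

By max-flow min-cut, the vacancies can be filled without repeating a worker in a bundle, provided that every set $J$ of bundles has at most
$$\sum_{i\in S}\min\{e_i,|J\setminus U_i|\}$$
vacancies. If $|J|\ge\ell$, this sum is $\sum_ie_i$, the total number of vacancies. If $|J|<\ell$, it is at least
$$\frac\epsilon2\sum_{i\in S}|J\setminus U_i|\ge\frac\epsilon2(k-M)|J|\ge M|J|,$$
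because $k/M=k_A/b\to\infty$. ∎

**Theorem 4.** For fixed $\sigma$, there are straggler-optimal matrix-matrix schemes that satisfy
$$\limsup\ \max_i\omega_i\le(1+o(1))\Gamma$$
in the large system limit. The term $o(1)$ tends to $0$ as $\eta\to0$.

*Proof.* Use Algorithm 3. Apply Lemma 1 to the encoding of $\mathbf B$, with $\rho=M'/m$ and $\lambda=1/b^2$. We have $\rho m\ge3bk_B/4$ and $\rho\to(1-2\epsilon)(1-\sigma)$. Also, $(b+1)\ln(1/\lambda)=o(\ln(1/\eta))$. Thus (3) holds in large systems for some
$$D=(1+o(1))\frac{\ln(1/\eta)}{\ln(1/\sigma)}.$$
Since $\omega_{A,i}\le b+2$, we obtain
$$\limsup\ \max_i\omega_i\le(b+2)\Big(\frac{(1-\sigma)D}b+15\Big)=(1+o(1))\Gamma.$$

It remains to prove decodability. Fix $S$ and the assignment in Claim 1. Set each row of each $G_i$ to zero outside its assigned bundle. A bundle then receives vectors $u_i\in\mathbb R^b$ from $M$ different workers. At most one of them is restricted to a coordinate axis, so we can choose them with any $b$ linearly independent.

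The decoding matrix is now block diagonal. The diagonal block of a bundle stacks the matrices $u_i\otimes H_i$. By Lemma 1, its $M=bk_B$ workers have a $b$-fold matching for $\mathbf B$. Specializing the $H_i$ to this matching splits the diagonal block into invertible $b\times b$ matrices.

The determinant of each diagonal block is therefore a nonzero polynomial in the entries of the $H_i$. So is their product, and (F1) applies. ∎

## V. Optimality of the Proposed Schemes

### A. Matrix-vector Multiplication

Define $\psi(z)=z(1-e^{-\eta/z})$ with $\psi(0)=0$. This function is increasing and strictly concave. Put
$$\underline\Omega=\frac k{n\eta}\sum_{h=0}^s\psi(p_h).$$
Let $J_\eta$ be a random subset of the ground set that contains each element independently with probability $\eta$.

**Lemma 2.** Let $f_1,\dots,f_n$ be matroid rank functions on $E$. Suppose that $\sum_{i\in S}f_i(J)\ge|J|$ for all $J\subseteq E$ and all $k$-sets $S$. Then
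$$\frac kn\sum_{i=1}^n\mathbb Ef_i(J_\eta)\ge\eta|E|\,\underline\Omega .$$

*Proof.* Let $f$ be a matroid rank function. Its independence polytope consists of the vectors $z\ge0$ with $z(J):=\sum_{j\in J}z_j\le f(J)$ for all $J$. We first show that every such $z$ satisfies
$$\mathbb Ef(J_\eta)\ge\sum_j\psi(z_j).\tag{4}$$
The argument combines the principal partition [15] with the Poisson clock method of [16].

We may take $z$ to maximize the right side. Call $J$ *tight* if $z(J)=f(J)$. Tight sets are closed under union and intersection. By maximality, each $j$ lies in a tight set, and hence in a smallest one. If that set contained $j'$ with $z_{j'}>z_j$, moving a little mass from $j'$ to $j$ would be feasible and would increase the objective. Hence every set $\{j:z_j\le\theta\}$ is tight.

For each value $\theta$ taken by $z$, let $F_\theta=\{j:z_j=\theta\}$ and $E_\theta=\{j:z_j<\theta\}$. On $F_\theta$, define the rank function
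$$f_\theta(X)=f(X\cup E_\theta)-f(E_\theta).$$
Tightness gives $f_\theta(X)\ge\theta|X|$. Submodularity gives $f(J)\ge\sum_\theta f_\theta(J\cap F_\theta)$.

For $\theta>0$, let the elements of $F_\theta$ arrive at independent exponential times of rate $1$. Let $R(u)$ be the expected $f_\theta$-rank at time $u$. The closure of a set $X$ has at most $f_\theta(X)/\theta$ elements, so
$$R'(u)\ge|F_\theta|-R(u)/\theta .$$
Thus $R(\eta)\ge|F_\theta|\psi(\theta)$. Each element has arrived by time $\eta$ with probability at most $\eta$. Summing over $\theta$ proves (4).

By (F2), for each $S$ we can partition $E$ into sets $I_i(S)$, $i\in S$, with $I_i(S)$ independent for $f_i$. Choose $S$ uniformly and put
$$z_{ij}=\Pr[\,j\in I_i(S)\mid i\in S\,].$$
The vector $(z_{ij})_j$ lies in the independence polytope of $f_i$. For any set $X$ of $d$ workers, (2) gives
$$\frac kn\sum_{i\in X}z_{ij}\le\Pr[X\cap S\neq\emptyset]=\frac kn\sum_{h<d}p_h,$$
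with equality for $d=n$. So $(z_{ij})_i$ is majorized by $(p_0,\dots,p_{n-1})$. By concavity, $\sum_i\psi(z_{ij})\ge\sum_h\psi(p_h)$. Sum over $j$ and apply (4). ∎

The next theorem allows any partition of the input and any amount of download.

**Theorem 5.** Suppose that worker $i$ returns $M_i(\mathbf A)\mathbf x$, where $M_i$ is a matrix-valued linear function of $\mathbf A$. Suppose that any $k$ results, together with $\mathbf x$, determine $\mathbf A^T\mathbf x$. Each worker may use any circuit of additions, subtractions and multiplications by constants, chosen with knowledge of $\mathbf A$. Then the load is at least
$$\underline\Omega\ge\max\{(1-1/e)\Omega,\ \Omega-2\}.$$

*Proof.* Let $E$ be the set of $rt$ matrix positions. Let $f_i(J)$ be the rank of the map $M_i$ on matrices supported on $J$. Any $k$ of these maps are jointly injective, so Lemma 2 applies.

Given the support $J$ of $\mathbf A$, the matrix $M_i(\mathbf A)$ is absolutely continuous on a space of dimension $f_i(J)$. The matrices computable with fewer than $f_i(J)$ multiplications form a countable union of polynomial images of spaces of smaller dimension. Hence worker $i$ almost surely needs at least $f_i(J)$ multiplications. The load is therefore at least $\underline\Omega$.

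To compare $\underline\Omega$ with $\Omega$, put $u=p_h/\eta$. The inequality $u(1-e^{-1/u})\ge(1-1/e)\min\{1,u\}$ gives the first bound.

The difference $\min\{1,u\}-u(1-e^{-1/u})$ is at most $u/e$ for $u\le1$, and at most $1/(2u)$ for $u\ge1$. Moreover, $p_{h+1}\le\frac s{n-1}p_h$. Summing two geometric series gives, for $k\ge2$,
$$\Omega-\underline\Omega\le\frac kn\Big(\frac1e+\frac12\Big)\frac{n-1}{k-1}\le2.$$
For $k=1$ we have $\Omega=1$, and the second bound is trivial. ∎

### B. Extension to Nonlinear Schemes

Here we work over $\mathbb F_q$. Independently, each entry of $\mathbf A$ is uniform in $\mathbb F_q$ with probability $\eta$, and is zero otherwise. Entropy $\mathsf H$ is measured in field symbols. For large $q$, the entropy of $\mathbf A$ is close to $\eta rt$.

**Theorem 6.** Suppose that worker $i$ stores an arbitrary function $Z_i$ of $\mathbf A$, and returns an arbitrary function of $(Z_i,\mathbf x)$ with values in $\mathbb F_q^{r/k}$. Suppose that any $k$ answers, together with $\mathbf x$, determine $\mathbf A^T\mathbf x$ for all inputs. Then, for fixed $n,k,r,q,\eta$,
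$$\liminf_{t\to\infty}\ \frac k{\eta rt}\cdot\frac1n\sum_i\mathsf H(Z_i)\ge\underline\Omega .$$

*Proof.* We extract a linear code from the scheme by a random self-reduction in the style of [17].

For $\mathbf x\ne0$, each decoder maps $q^r$ possible answer tuples onto $\mathbb F_q^r$, so it is a bijection. Worker $i$'s answer is therefore a function $\varphi_{i,\mathbf x}(\mathbf A^T\mathbf x)$, and any $k$ of these functions are jointly injective. Let $\varphi_{i,0}$ be constant.

For $\delta\in\mathbb F_q^r$, define
$$\pi_i(\delta)=\Pr[\varphi_{i,\mathbf x}(\mathbf y+c\delta)\ne\varphi_{i,\mathbf x}(\mathbf y)],$$
where $\mathbf x$, $\mathbf y$ and the nonzero scalar $c$ are independent and uniform. This function is subadditive and is invariant under nonzero scaling. Let $K_i$ be the span of the vectors with $\pi_i(\delta)<1/(2kr)$. Then $\pi_i<1/(2k)$ on $K_i$.

For $\delta\ne0$ and a $k$-set $S$, joint injectivity gives $\sum_{i\in S}\pi_i(\delta)\ge1/2$. Hence $\bigcap_{i\in S}K_i=0$. Lemma 2 thus applies to the rank functions
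$$f_i(J)=\dim\big((\mathbb F_q^J+K_i)/K_i\big),\qquad J\subseteq\{1,\dots,r\}.$$

We next show that worker $i$ can recover each row $\mathbf a_l$ of $\mathbf A$ modulo $K_i$, given a little side information. Let $R$ consist of $T$ independent uniform pairs $(\mathbf x_u,c_u)$ with $c_u\ne0$. Put $Y=(\mathbf A^T\mathbf x_u)_{u\le T}$.

Given $(Z_i,Y,R)$, compute the worker's answers to the queries $\mathbf x'_u=\mathbf x_u+c_u\mathbf e_l$. Accept a candidate row $\mathbf a$ if, for every $u$, the answer equals
$$\varphi_{i,\mathbf x'_u}(\mathbf A^T\mathbf x_u+c_u\mathbf a).$$
The true row is accepted unless some query is zero.

The queries are uniform and independent of $\mathbf A$ and of the $c_u$. With probability tending to $1$ as $t\to\infty$, they remain linearly independent on the uniformly filled positions of each column of $\mathbf A$. So the joint law of the triples $(\mathbf x'_u,\mathbf A^T\mathbf x'_u,c_u)$ is within $o(1)$ of uniform in total variation. The probability of accepting any candidate outside $\mathbf a_l+K_i$ is therefore at most
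$$q^r\big(1-1/(2kr)\big)^T+o(1).$$

By Fano's inequality, $\mathsf H(\mathbf a_l+K_i\mid Z_i,Y,R)\le\xi$ for every $l$, where $\xi\to0$ as first $t$ and then $T$ tend to infinity. The rows of $\mathbf A$ are independent, so
$$\mathsf H(Z_i)+Tr\ge\sum_lI(Z_i,Y;\mathbf a_l\mid R)\ge t\big(\mathsf H(\mathbf a_1+K_i)-\xi\big)\ge t\big(\mathbb Ef_i(J_\eta)-\xi\big).$$
The last step conditions on the uniformly filled positions of the row. Lemma 2 completes the proof. ∎

### C. Matrix-matrix Multiplication

**Theorem 7.** Every straggler-optimal matrix-matrix scheme of Section II-A satisfies
$$P(n\omega/k)\le2\eta\omega .$$

*Proof.* Choose random sets $J_A$ and $J_B$ of blocks, including each block independently with probability $\eta$. Let $V_{A,i}$ be the span of the columns of $G_i$ indexed by $J_A$. Its dimension is at most the number of rows that meet $J_A$. Thus
$$\mathbb E\dim V_{A,i}\le\eta\ell_A\omega_{A,i}.$$

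Say that worker $i$ *sees* block $a$ if column $a$ of $G_i$ is outside the span of the columns indexed by $J_A\setminus\{a\}$. This event is independent of whether $a\in J_A$, and the seen columns in $J_A$ are linearly independent. So the worker sees at most $\ell_A\omega_{A,i}$ blocks in expectation.

Make the same definitions for $\mathbf B$, and say that a worker sees a pair of blocks if it sees both. On average, each of the $k\ell_A\ell_B$ pairs is seen by at most $n\omega/k$ workers.

Choose a $k$-set $S$ uniformly, and let $U$ be the set of pairs seen by no worker in $S$. Since $P$ is convex and nonincreasing,
$$\mathbb E|U|\ge k\ell_A\ell_B\,P(n\omega/k).$$

For $i\in S$, the columns of $G_i\otimes H_i$ indexed by $U$ lie in $V_{A,i}\otimes\mathbb R^{\ell_B}+\mathbb R^{\ell_A}\otimes V_{B,i}$. The decoding matrix is invertible, so $|U|$ is at most the sum of the dimensions of these spaces. Therefore
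$$\mathbb E|U|\le\frac kn\sum_i\eta\ell_A\ell_B(\omega_{A,i}+\omega_{B,i})\le2k\ell_A\ell_B\,\eta\omega.$$
The last step uses $\omega_{A,i},\omega_{B,i}\ge1$, which holds because no encoding row is zero. ∎

**Corollary 1.** Let $\omega^*$ be the infimum of the effective weight over straggler-optimal schemes, for either matrix-vector or matrix-matrix multiplication. For fixed $\sigma\in(0,1)$, every limit point of $\omega^*$ in the large system limit equals
$$(1+o(1))\,\frac{(1-\sigma)\ln(1/\eta)}{\ln(1/\sigma)}\qquad\text{as }\eta\to0.$$

*Proof.* The upper bounds are Theorems 2 and 4.

In the matrix-vector case, $p_h\to\sigma^h$ for each $h$. Counting the terms with $\sigma^h\ge\eta$ gives $\liminf\Omega\ge\Gamma$. Theorem 5 then gives $\liminf\omega^*\ge\Gamma-2$.

In the matrix-matrix case, $\omega^*$ is bounded by Theorem 3, and $P(d)\to\sigma^d$ at each integer $d$. By Theorem 7 and the convexity of $x\mapsto\sigma^x$, every limit point $\omega$ satisfies $\sigma^{\omega/(1-\sigma)}\le2\eta\omega$. This implies $\omega+\ln(2\omega)\ge\Gamma$, and hence $\omega\ge(1-o(1))\Gamma$. ∎

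## VI. Conclusion

The optimal recovery threshold costs a factor that is logarithmic in the inverse density of the input, however many stragglers must be tolerated. In large systems, the leading constant is the same for matrix-vector and matrix-matrix multiplication.

Several questions remain. Our results concern exact arithmetic: we have neither bounded the condition numbers of the decoding matrices nor run experiments. The finer partitions enlarge the decoding problem, although its size does not depend on $t$. Algorithm 3 uses exponentially many blocks, and it would be useful to attain its constant with the polynomial partitions of Theorem 3. Finally, Theorem 6 assumes optimal download, and we do not know whether nonlinear schemes with a constant factor more download can avoid the logarithm.

## Appendix: Proof of Lemma 1

Let $\nu_i(J)$ be the largest number of rows of worker $i$ that can be matched to distinct blocks of $J$. This is the rank function of a transversal matroid. For (b), it suffices to prove
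$$\sum_{i\in S}\nu_i(J)\ge b|J|\qquad\text{for all }J.\tag{5}$$
Indeed, (F2) then covers every block $b$ times. All rows are used, because $b\Delta=|S|\ell$.

If Algorithm 2 stops in Step 2, then $\nu_i(J)\ge|J|/\kappa$, and the effective weight is at most $\kappa\le\kappa D/m+15$. So assume $\kappa\ge12$ and $D\le m$.

The number of blocks that choose a given class is binomial with mean $D\Delta/m$. By Chebyshev's inequality, it is at most $D\Delta/m+\ell$ for every class, except with probability $n^2/(4\ell)\le1/32$. In (1), Step 5 contributes at most $12$ and the dense rows contribute at most $2$. This proves (a).

We prove (5) in three ranges of $x=|J|/\Delta$.

*Case 1: $x\le\eta$.* The dense rows give $\nu_i(J)\ge\min\{|J|,\eta\ell\}\ge|J|/\kappa$, which implies (5).

*Case 2: $\eta<x\le1/4$.* We use only Step 4. Fix $J$ and a set $\mathcal C$ of at least $\rho m$ classes. A *slot* is a class in $\mathcal C$ together with a sparse row index.

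Reveal the choices of the blocks in $J$ one block at a time. Suppose that fewer than $b|J|$ slots have been hit so far. Among all $m\ell_1$ pairs of a class and a row index, the fraction that are unhit slots is at least
$$\rho-\frac{b|J|}{m\ell_1}\ge\rho(1-2x).$$
Here we used $\ell_1\ge2\ell/3$ and $\rho m\ge3b\kappa/4$.

Put $\theta=\max\{x,\lambda\}$, and let $Y$ count the new slots hit by the next block. Given its $D$ classes, the expectation of $\theta^Y$ is a product with one factor for each class. The mean of the $m$ possible factors is at most
$$1-(1-\theta)\rho(1-2x)\le1-\rho+3\rho\theta .$$
By Maclaurin's inequality, $\mathbb E\theta^Y\le(1-\rho+3\rho\theta)^D$, conditionally on the earlier choices. Multiplying these bounds and using Markov's inequality gives
$$\Pr[J\text{ hits fewer than }b|J|\text{ slots}]\le\big(\theta^{-b}(1-\rho+3\rho\theta)^D\big)^{|J|}.$$

There are at most $(e/x)^{|J|}$ sets of this size. We claim that
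$$F(x):=\frac ex\,\theta^{-b}(1-\rho+3\rho\theta)^D\le\frac12 .$$
For $\eta\le x\le\lambda$, this follows from the second condition in (3). On $[\lambda,1/4]$, the function $\ln F$ is convex in $\ln x$, so it suffices to check the endpoints. By (3),
$$F(\lambda)\le e\eta/6,\qquad F(1/4)\le e\,4^{b+1}e^{-\rho D/4}\le1/2.$$

Since $|J|\ge n+5$, the total failure probability over all $\mathcal C$ and $J$ is at most $2^n\sum_{u\ge n+5}2^{-u}=1/16$.

Given $S$, let $\mathcal C$ be the set of classes it meets, and select one worker of $S$ in each. Step 4 puts a block in at most one row of any worker. So the hit rows of a selected worker can be matched to distinct blocks of $J$. This proves (5).

*Case 3: $x>1/4$.* We use Step 5 and the dense rows. Call a set $I$ of $u$ blocks, $1\le u\le3\Delta/4$, *bad* if it contains $u$ of the $12$-sets belonging to some $\kappa$ workers.

Put $y=u/\Delta$. Any $u$ specified $12$-sets lie in $I$ with probability at most $y^{12u}$. For $u<\sqrt\Delta$, a bad set of size $u$ therefore exists with probability at most
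$$\Delta^u(n\ell)^u\Delta^{-6u}\le\Delta^{-3u}.$$
For $u\ge\sqrt\Delta\ge n+5$, we choose the workers first and obtain the bound
$$2^n\binom\Delta u^2y^{12u}\le2^n\big(e^2(3/4)^{10}\big)^u\le2^{n-u}.$$
Thus a bad set exists with probability less than $1/8$.

Suppose there is none, and let $I$ be the complement of $J$. Let $z_i$ count the $12$-sets of worker $i$ that lie inside $I$. Splitting $S$ into $b$ groups of $\kappa$ workers gives $\sum_{i\in S}z_i\le b|I|$.

The other sparse rows of worker $i$ can be matched to distinct blocks of $J$, because its $12$-sets are disjoint. Its dense rows can then be matched as well, because $|J|\ge\ell$. Hence
$$\sum_{i\in S}\nu_i(J)\ge\sum_{i\in S}(\ell-z_i)\ge b\Delta-b|I|=b|J|.$$

The failure probabilities sum to less than $1/2$. ∎
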